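\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{qn}[thm]{Question}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{Optimal packings of Hamilton cycles in the random hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $Q_n(p)$ be obtained from the hypercube $Q_n$ by keeping each edge independently with probability $p$. We show that if $p$ is bounded away from $1$ then, with high probability, $Q_n(p)$ has $\lfloor\delta/2\rfloor$ edge-disjoint Hamilton cycles, where $\delta$ is its minimum degree. This proves a conjecture of Condon, Espuny D\'iaz, Gir\~ao, K\"uhn and Osthus in an exact form. We also answer their question on the Hamiltonicity of supergraphs of $Q_n(p)$.
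\end{abstract}

\section{Introduction}

A Hamilton cycle uses two edges at every vertex, so a graph $G$ has at most $\lfloor\delta(G)/2\rfloor$ edge-disjoint Hamilton cycles. We call a collection of this many an \emph{optimal packing}. Bollob\'as and Frieze \cite{BF} showed that the binomial random graph typically has an optimal packing when its minimum degree is bounded. The same is now known for all edge probabilities, by work of Knox, K\"uhn and Osthus \cite{KKO}, Krivelevich and Samotij \cite{KS}, and K\"uhn and Osthus \cite{KO}.

We study this problem in the hypercube $Q_n$. Give the edges of $Q_n$ independent uniform weights in $[0,1]$, and let $Q_n(p)$ be the spanning subgraph formed by the edges of weight at most $p$. Bollob\'as \cite{Bol} proved that the threshold for a perfect matching in $Q_n(p)$ is $1/2$, and he asked whether the same holds for a Hamilton cycle. This was confirmed by Condon, Espuny D\'iaz, Gir\~ao, K\"uhn and Osthus \cite{CEGKO}. They showed that for every \emph{fixed} $k$, with high probability, $k$ edge-disjoint Hamilton cycles appear as soon as the minimum degree reaches $2k$. For fixed $p>1/2$ the minimum degree is linear in $n$, and they made the following conjecture.

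\begin{conj}[{\cite[Conjecture 1.6]{CEGKO}}]\label{conj}
For all $p\in(1/2,1]$ and $\eta>0$, with high probability $Q_n(p)$ has $(1/2-\eta)\,\delta(Q_n(p))$ edge-disjoint Hamilton cycles.
\end{conj}

As far as we know, not even a linear lower bound was available for any fixed $p<1$. Later work on $Q_n(p)$ finds a single long cycle when $p$ is of order $1/n$ \cite{Anastos,ADEKKL}. Cao, Lu and Zhao \cite{CLZ} obtained nearly optimal packings of $2$-factors in percolated vertex-transitive graphs, but the degree of the hypercube is too small for their result to apply.

Our first result shows that no error term is needed.

\begin{thm}\label{thm:optimal}
Fix $\varepsilon>0$. With high probability, for all $p\le1-\varepsilon$ simultaneously, $Q_n(p)$ has $\lfloor\delta(Q_n(p))/2\rfloor$ edge-disjoint Hamilton cycles.
\end{thm}

It was also proved in \cite{CEGKO} that if $p,\alpha>0$ are fixed and $H$ is a spanning subgraph of $Q_n$ with $\delta(H)\ge\alpha n$, then $H\cup Q_n(p)$ is Hamiltonian with high probability. The authors asked \cite[Section 1.5]{CEGKO} whether this holds for all such $H$ at once. Our second result answers this question, and it implies the first.

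\begin{thm}\label{thm:robust}
For all $0<\varepsilon<p\le1$ there is a constant $C$ such that, with high probability, the following holds for all $k\le(p-\varepsilon)n/2$ and all graphs $G$ with $Q_n(p)\subseteq G\subseteq Q_n$. If $\delta(G)\ge2k$, and any two vertices of degree less than $2k+C$ in $G$ are at distance at least $3$ in $Q_n$, then $G$ has $k$ edge-disjoint Hamilton cycles.
\end{thm}

Taking $k=1$, we see that the answer is positive even if $\alpha n$ is replaced by the constant $C+2$. Conjecture~\ref{conj} follows from Theorem~\ref{thm:optimal} when $p<1$, and from Theorem~\ref{thm:robust} when $p=1$ (a classical case, see \cite{ABS}). We use no result from \cite{CEGKO}, so we also obtain a short proof that $1/2$ is the threshold for Hamiltonicity.

\subsection{Notation}

We identify $V(Q_n)$ with $\mathbb{F}_2^n$, with standard basis $e_1,\dots,e_n$. For a set $I\subseteq[n]$ of \emph{directions}, $Q_I$ is the span of $\{e_i:i\in I\}$. A \emph{linear forest} is a vertex-disjoint union of paths. We assume that $n$ is large, and implied constants depend only on $p$ and $\varepsilon$.

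A set of vertices is \emph{sparse} if, for some $c=O(1)$, every ball of radius $\sqrt n-c$ contains at most $c$ of its elements. A union of $O(1)$ sparse sets is sparse. So is any set obtained by replacing each element of a sparse set by $O(1)$ vertices at distance $O(1)$ from it. A sparse set that is connected in $Q_n$ has size $O(1)$.

We use two standard isoperimetric facts (see \cite{Hart}). Any $m$ vertices of a hypercube span at most $\frac12m\log_2m$ edges. If the vertices of a hypercube are split into two parts, then the number of edges between the parts is at least the size of the smaller part.

\subsection{Structure of the paper}

In Section~\ref{sec:overview} we outline the argument and deduce Theorem~\ref{thm:optimal} from Theorem~\ref{thm:robust}. The proof of Theorem~\ref{thm:robust} has four parts. We construct many edge-disjoint almost partitions of the random hypercube in Section~\ref{sec:prisms}, and prepare for the exceptional vertices in Section~\ref{sec:exceptional}. We turn the almost partitions into $2$-factors in Section~\ref{sec:factors}, and these into Hamilton cycles in Section~\ref{sec:join}. Section~\ref{sec:conclusion} contains two questions.

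\section{Overview of the proofs}\label{sec:overview}

\subsection{Almost partitioning into prisms}

Our first step resembles the way in which Gruslys and Letzter \cite{GL} almost partition $Q_n$ into copies of a fixed graph. They split the coordinates into blocks of bounded size, and use paths inside the blocks to almost partition $Q_n$ into products of paths. The product structure then allows each piece to be partitioned exactly.

We also use such blocks, with pieces of the form $Q_5\times P$, where $P$ is a path. We call them \emph{prisms}. A prism is covered by $32$ parallel copies of $P$, and two suitable matchings at its ends close these into one cycle. The complement of a union of parallel prisms is again a union of copies of $Q_5$, so the two vertex classes of $Q_n$ remain balanced everywhere.

A product with a small cube is also used in \cite{CEGKO}, together with the nibble, a tree of bounded degree and absorbers. However, only a small proportion of the edges of $Q_n(p)$ have all their translates along one given small cube present, and we need to use almost all edges. We therefore let the directions of $Q_5$ vary from one Hamilton cycle to another.

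\subsection{From prisms to Hamilton cycles}

As is usual in packing problems (see e.g.\ \cite{KKO}), we complete the almost partitions one at a time using a small reserve of edges. We cut the prisms at a few random places and close the pieces into cycles. The cuts are revealed only when they are needed, so that earlier rounds cannot exhaust the reserve edges between them. We then merge the cycles along a forest of bounded degree, as in the proof of Batagelj and Pisanski \cite{BP} that the product of a cycle and a tree of small maximum degree is Hamiltonian. This gives cycles of length at least $n^{22}$, which are long enough to be joined by a union bound.

Each requirement that we impose on a vertex fails with probability $e^{-\Omega(n)}$, so exceptional vertices do occur. As in \cite{CEGKO}, only boundedly many lie close together. We cover them by short cycles, whose existence fails with probability only $e^{-\Omega(n^2)}$.

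\subsection{Optimal packings}

Theorem~\ref{thm:optimal} follows because the minimum degree of $Q_n(p)$ is well below its average degree.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
We may assume that $\varepsilon<1/4$. The degrees of the $2^{n-1}$ even vertices are independent. In particular, with high probability $Q_n(1/3)$ has an isolated vertex, and there is nothing to prove for $p\le1/3$.

Let $\eta=\varepsilon/10$ and $p_i=1/3+i\eta$, and consider the $i\ge0$ with $p_i\le1-\varepsilon$. By the standard lower bound for binomial tails, a given vertex has degree at most $(p_{i+1}-2\eta)n$ in $Q_n(p_{i+1})$ with probability at least
\[
\exp\Big(-\frac{4\eta^2n}{p_{i+1}(1-p_{i+1})}-o(n)\Big)\ge e^{-n/2}.
\]
So with high probability $\delta(Q_n(p))\le(p_i-\eta)n$ whenever $p_i\le p\le p_{i+1}$. Apply Theorem~\ref{thm:robust} to each pair $(p_i,\eta)$, and let $C$ be an integer exceeding all the resulting constants. It remains to check the distance condition for $G=Q_n(p)$ and $k=\lfloor\delta(G)/2\rfloor\ge1$.

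For $0\le d<n$, define $r_d$ by $\mathbb{P}(\mathrm{Bin}(n,r_d)\le d)=n^22^{-n}$. With high probability $\delta(Q_n(r_d))\le d$ for all $d$. If $r_d\le1-\varepsilon$, then each point probability of $\mathrm{Bin}(n,r_d)$ is at most $n/\varepsilon$ times the previous one, so
\[
\mathbb{P}(\mathrm{Bin}(n-1,r_d)\le d+C)\le\mathbb{P}(\mathrm{Bin}(n,r_d)\le d+C+1)\le n^{O(1)}2^{-n}.
\]
Two vertices share at most one edge, and at most $n^22^n$ pairs are at distance at most $2$. So with high probability, for all such $d$, the vertices of degree at most $d+C$ in $Q_n(r_d)$ are at pairwise distance at least $3$. Finally, if $p\le1-\varepsilon$ and $\delta(Q_n(p))=d+1$, then $r_d<p$. Hence every vertex of degree less than $2k+C$ in $Q_n(p)$ has degree at most $d+C$ in $Q_n(r_d)$.
\end{proof}

\section{Almost partitioning the random hypercube into prisms}\label{sec:prisms}

From now on $p$ and $\varepsilon$ are as in Theorem~\ref{thm:robust}. The goal of this section is Proposition~\ref{prop:prisms}. Put
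\[
q=\frac{\varepsilon}{16},\quad \rho=p-8q,\quad \beta=q^{96}(1-q^{32})^2,\quad \mu=q^{32}\beta,\quad \theta=\frac{\mu}{2000},\quad \gamma=\frac{\theta\mu}{100},\quad D=\theta\mu n.
\]
Let $s=\lceil12/\gamma\rceil$, and let the constant $K$ be a sufficiently large multiple of $5$.

We label the edges of $Q_n$ independently. An edge is labelled \emph{main} with probability $\rho$. It receives each of the eight labels \emph{link}, \emph{bridge}, \emph{spare}, $1,\dots,5$ with probability $q$, and otherwise it is unlabelled. The labelled edges form $Q_n(p)$.

Fix disjoint sets $I_1,\dots,I_h\subseteq[n]$ of size $K$, where $h=\lfloor n/K\rfloor$, and put $I_{h+1}=I_1$. Split each of them into \emph{bases} of size $5$. A \emph{$b$-cell} is a translate of $Q_{I_b\cup I_{b+1}}$. A \emph{colour} in block $b$ is a choice $j=(B,t)$ of a base $B\subseteq I_{b+1}$ and a label $t\in[5]$, so each block has $K$ colours. The \emph{cell directions} of $j$ are those in $I_b\cup I_{b+1}$, and its \emph{cells} are the $b$-cells. Its \emph{rungs} are the edges with direction in $B$ and label $t$. Different colours have disjoint sets of rungs.

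A \emph{$j$-fibre} is a translate of $Q_B$, which we identify with $Q_5$ using the coordinates in $B$. The $j$-fibres are the vertices of an $(n-5)$-dimensional cube $Q^j$. An edge of $Q^j$, called a \emph{thick edge}, consists of $32$ parallel edges of $Q_n$, and we say that it has a given label if all of these do. The \emph{prism} over a path in $Q^j$ is the union of its fibres. The thick edges of the path form $32$ paths in the prism, its \emph{strands}. A set of fibres is called sparse if their union is.

Given a partition of $V(Q^j)$ into paths, we call a fibre a \emph{defect} if it is among the first three or the last three fibres of its path.

\begin{prop}\label{prop:prisms}
We can fix at least $\rho K/2$ colours in each block, and choose for each such colour $j$ a random partition $\PP_j$ of $V(Q^j)$ into directed paths, each inside a cell, so that the following hold.
\begin{enumerate}[(i)]
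\item All thick edges of the paths are main, and no edge of $Q_n$ is used for two colours.
\item The paths of the colours of block $b$ inside a $b$-cell are determined by the labels of the edges of this cell with direction in $I_b$, and by an auxiliary random variable. The auxiliary variables of all blocks and cells are independent of each other and of the labels.
\item Every $j$-fibre is a defect with probability at most $\gamma$.
\item Two distinct $j$-fibres at distance at most $5$ lie on the same path with probability at most $\gamma$.
\end{enumerate}
\end{prop}

We use Pippenger's version of the R\"odl nibble (see \cite[Section 4.7]{AS}).

\begin{thm}[Pippenger]\label{thm:pip}
For all $r\ge2$, $\Lambda\ge1$ and $\eta>0$ there are $\eta'>0$ and $\Delta_0$ with the following property. Consider an $r$-uniform hypergraph on $N$ vertices, and let $N\ge\Delta\ge\Delta_0$. Suppose that all degrees are at most $\Lambda\Delta$, all but $\eta'N$ degrees are $(1\pm\eta')\Delta$, and all codegrees are at most $\eta'\Delta$. Then some matching covers all but at most $\eta N$ vertices.
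\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:prisms}]
We work in one $b$-cell, and in this proof asymptotic notation refers to $K\to\infty$. Fix $\kappa=\lfloor s\rho K/(2s-2)\rfloor$ colours of block $b$. Define a hypergraph $\mathcal{H}_0$ as follows. Its vertices are the edges of the cell with direction in $I_b$, and the pairs $(j,y)$ where $j$ is one of the $\kappa$ colours and $y$ is a $j$-fibre in the cell. It has a hyperedge for each $j$ and each path of $s$ $j$-fibres in the cell whose steps have distinct directions in $I_b$. This hyperedge consists of the corresponding $s$ pairs and $32(s-1)$ edges.

A pair has degree $(1+o(1))sK^{s-1}/2$ in $\mathcal{H}_0$, and an edge has degree $(1+o(1))\kappa(s-1)K^{s-2}$. All codegrees are $O(K^{s-2})$. Indeed, a pair together with any other vertex determines the colour and one direction of the path. Two edges lie in the same thick edge for at most five colours, and for every other colour they determine two directions of the path.

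Let $\mathcal{H}$ be the subhypergraph induced by the pairs and the main edges. By the choice of $\kappa$, every vertex, conditioned on belonging to $\mathcal{H}$, has expected degree $(1+o(1))\Delta$, where $\Delta=sK^{s-1}\rho^{32(s-1)}/2$. This degree is a sum of $O(K^{s-1})$ indicators, each of which is independent of all but $O(K^{s-2})$ of the others. By Chebyshev's inequality it is $(1+o(1))\Delta$ with probability $1-o(1)$. The pairs form a proportion $\Omega(1)$ of the vertices of $\mathcal{H}_0$. So, by Markov's inequality and Theorem~\ref{thm:pip}, with probability $1-o(1)$ a maximum matching in $\mathcal{H}$ covers all but a proportion $o(1)$ of the pairs.

Choose a maximum matching uniformly at random. Regard each uncovered fibre as a path on its own, and direct the paths by a fixed rule. Doing this independently in every cell gives (i) and (ii).

The distribution of the matching is invariant under translations of the cell and under permutations of $I_b$. Thus the probability $u_j$ that $(j,y)$ is uncovered does not depend on $y$, and its average over $j$ is $o(1)$. We keep the $\kappa-o(K)\ge\rho K/2$ colours with $u_j\le\gamma/2$. For these, a fibre is a defect with probability at most $u_j+6/s\le\gamma$. Finally, if $y$ and $y'$ lie on the same path then they differ only in directions from $I_b$. If they are at distance between $1$ and $5$, then $y'$ has at least $K$ images under the symmetries that fix $y$. So the probability in (iv) is at most $s/K\le\gamma$.
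\end{proof}

We discard all other colours. At least $(p-\varepsilon)n/2$ and at most $n$ colours remain, and we number them $1,2,\dots$.

Next we choose where to cut the prisms. Fix perfect matchings $M_1,M_2$ of $Q_5$ whose union is a Hamilton cycle, and fix an edge $x_0x_1\in M_1$. A $j$-fibre is \emph{full} if the $32$ edges of its copy of $M_1\cup M_2$ are rungs of colour $j$. A \emph{triple} consists of three consecutive full fibres on a path of $\PP_j$, immediately preceded and followed on that path by fibres that are not full. Its second fibre is its \emph{centre} and its third is its \emph{head}. The triples of one colour are disjoint and contain no end of a path. The following is immediate from (ii).

\begin{obs}\label{obs:beta}
Condition on $\PP_j$ and on the labels of all edges with direction outside the base of $j$. Then each $j$-fibre is a centre with probability at most $\beta$, with equality unless it is a defect. The same holds for heads, and these events are independent for fibres on different paths.
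\end{obs}

For each triple we toss an independent \emph{coin}, which makes it \emph{active} with probability $\theta$. Let $X_j$ be the set of centres, and $Y_j$ the set of heads, of the active triples of colour $j$.

\section{Exceptional vertices}\label{sec:exceptional}

We show that the vertices with atypical surroundings form a sparse set (Proposition~\ref{prop:typical}), and that any bounded connected union of fibres can be covered by a short cycle (Proposition~\ref{prop:absorb}).

\begin{lem}\label{lem:sparse}
Fix $\eta>0$ and let $t=\lceil6/\eta^2\rceil$. Let $V\subseteq V(Q_n)$, and let $\xi_{v,i}$, for $v\in V$ and $i\in[n]$, be random variables in $[0,1]$. Suppose that, for any $t$ vertices of $V$ in a ball of radius $\sqrt n$, their variables become mutually independent once $O(\sqrt n)$ indices $i$ are discarded. Then, with probability at least $1-e^{-n}$, no such ball contains $t$ vertices $v\in V$ with $|\sum_i(\xi_{v,i}-\mathbb{E}\xi_{v,i})|>\eta n$.
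\end{lem}

\begin{proof}
There are $2^{n+o(n)}$ choices for the $t$ vertices. After the indices are discarded, each of the $t$ sums must still deviate by more than $\eta n/2$. By Hoeffding's inequality, this has probability at most $(2e^{-\eta^2n/2})^t\le2^te^{-3n}$.
\end{proof}

\begin{prop}\label{prop:typical}
With high probability the following hold.
\begin{enumerate}[(P1)]
\item The set $W$ of vertices that meet fewer than $qn/2$ spare edges, or lie in a defect for more than $2\gamma n$ colours, is sparse.
\item The set $W'$ of vertices that lie in a fibre of $X_j\cup Y_j$ for more than $2\theta n$ colours $j$ is sparse.
\item For every $j$, all $j$-fibres $y$ outside a sparse set satisfy the following.
\begin{enumerate}[(a)]
\item Between $0.9\mu n$ and $1.1\mu n$ thick link edges join $y$ to centres, and likewise for heads.
\item At least $D/2$ thick bridge edges join $y$ to $Y_j$.
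\item At most $2\gamma n$ neighbours of $y$ in $Q^j$ are defects.
\end{enumerate}
\item Let $u,w$ be distinct $j$-fibres at distance at most $5$ that satisfy (b), and let $S$ be a set of at most $\log n$ $j$-fibres. Then $u$ and $w$ are joined by a path of at most $9$ thick bridge edges whose inner fibres lie in $Y_j\setminus S$.
\end{enumerate}
\end{prop}

\begin{proof}
For (P1)--(P3) we use Lemma~\ref{lem:sparse}, setting unused variables to $0$. Given $t$ vertices in a ball of radius $\sqrt n$, let $J$ be the set of the $O(\sqrt n)$ directions in which they do not all agree.

For the spare degrees, we index by directions and discard $J$. For the defects in (P1), we index by blocks: $K\xi_{v,b}$ is the number of colours of block $b$ for which $v$ lies in a defect, and $\eta=\gamma/K$. We discard those $b$ for which $I_b\cup I_{b+1}$ meets $J$. For every other $b$ the vertices lie in distinct $b$-cells, so Proposition~\ref{prop:prisms}(ii) gives independence. For (P2), we condition on the labels and paths, index by colours, and discard the colours of the same blocks. The remaining variables depend on distinct coins and have mean at most $\theta$.

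For (P3), fix $j$ and split $V(Q_n)$ into $4^K$ classes according to the coordinates in the cell directions of $j$. We apply the lemma to each class. Let $y$ be the $j$-fibre of $v$, and for a direction $i$ that is not a cell direction let $\xi_{v,i}$ indicate that $y+e_i$ contributes to the count in question. The cell directions contribute at most $2K$. The variable $\xi_{v,i}$ depends only on the thick edge from $y$ to $y+e_i$, and on the labels, paths and coins in the cell of $y+e_i$. For $i\notin J$ these thick edges and cells are all distinct, so the lemma applies. By Observation~\ref{obs:beta}, the mean of $\xi_{v,i}$ lies in $[(1-\gamma)\mu,\mu]$ in (a), and is at least $(1-\gamma)\theta\mu$ in (b). It is at most $\gamma$ in (c). A union bound over $j$ gives (P3).

For (P4), fix $j,u,w$ and a shortest path $u=z_0,\dots,z_d=w$ in $Q^j$. Let $I$ consist of its directions and the cell directions of $j$. Expose the labels of all edges with both ends within distance $1$ of $u+Q_I$, and the paths and coins of colour $j$ in the cells within this distance. This determines whether $u$ and $w$ satisfy (b). If they do, choose disjoint sets $A,A'\subseteq[n]\setminus I$ of size $\lfloor D/5\rfloor$, consisting of directions counted in (b) for $u$ and $w$ respectively. For $(i,i')\in A\times A'$, consider the path
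\[
u,\ \ u+e_i,\ \ z_0+e_i+e_{i'},\ \dots,\ z_d+e_i+e_{i'},\ \ w+e_{i'},\ \ w.
\]
With probability at least $q^{224}-21\gamma\ge q^{224}/2$, its at most seven unexposed thick edges are bridges, and its at most six unexposed fibres are not defects and lie on distinct paths of $\PP_j$. Given this, these fibres all lie in $Y_j$ with probability at least $(\theta\beta)^6$. The outcomes for different pairs $(i,i')$ are independent. So $\Omega(n^2)$ pairs succeed, except with probability $e^{-\Omega(n^2)}$, and we can take a union bound over $j,u,w$. Each fibre of $S$ is an inner fibre for at most $n$ pairs, so some successful pair avoids $S$.
\end{proof}

We now turn to the covering of exceptional vertices.

\begin{prop}\label{prop:absorb}
For every fixed $m$ there is $m'$ such that, with high probability, the following holds. Let $j$ be a colour, and let $Z$ be a connected union of $j$-fibres with at most $m$ vertices. Let $L\subseteq Q_n$ be a linear forest with vertex set $Z$. At each $z\in Z$ with $\deg_L(z)<2$, let at least $qn/4$ edges of $Q_n$ be declared permitted. Let at most $\log n$ vertices outside $Z$, and at most $n\log n$ edges, be declared forbidden. Then $Q_n$ has a cycle of length at most $m'$ such that
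\begin{enumerate}[(i)]
\item its vertex set is a union of $j$-fibres and contains no forbidden vertex;
\item it contains $L$, and the copy of $M_1$ in some fibre outside $Z$;
\item each of its edges outside $L$ is either permitted, or is spare and not forbidden.
\end{enumerate}
\end{prop}

We call this cycle an \emph{absorber}, and the fibre in (ii) its \emph{port}. To construct it we use the following result (see also \cite{GD} for a sharper form).

\begin{thm}[Caha and Koubek \cite{CK}]\label{thm:ck}
Let $a_1,b_1,\dots,a_\ell,b_\ell$ be distinct vertices of a hypercube of dimension at least $6\ell$, exactly $\ell$ of which are even. Then the vertices of the hypercube can be partitioned into $\ell$ paths, where the $i$th path has ends $a_i$ and $b_i$.
\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:absorb}]
As $Z$ is connected, it lies in a subcube $R$ of dimension $12|Z|$. Consider $r=2|Z|+3$ distinct directions that are not directions of $R$: two directions $i(z),i'(z)$ for each $z\in Z$, which together form a set $J$, and three more directions $t_1,t_2,t_3$. Call an edge of the subcube $R+Q_{J\cup\{t_1,t_2,t_3\}}$ \emph{high} if one of its ends is at distance at least $2$ from $R$. We first construct a cycle in this subcube, and then choose the directions.

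For each $z\in Z$, take a Hamilton cycle of $z+Q_J$ in which the neighbours of $z$ are $z+e_{i(z)}$ and $z+e_{i'(z)}$. If $\deg_L(z)=0$, delete one of its edges not incident with $z$. Otherwise, delete $\deg_L(z)$ of its edges at $z$. Together with $L$, this gives a linear forest spanning $Z+Q_J$. Each cube $z+Q_J$ contains one or two ends of its paths, and $z$ is not among them. Extend each end by a step in direction $t_1$. Then follow a directed Hamilton cycle of $z+e_{t_1}+Q_J$ from each entry point until just before the next entry point. The resulting paths partition $Z+Q_{J\cup\{t_1\}}$. They have at most $2|Z|$ ends, and each end has a neighbour, in direction $t_2$, in the cube
\[
T=R+e_{t_1}+e_{t_2}+Q_J.
\]
Pick a fibre $y$ of $T$ that contains none of these neighbours, and add the $16$ edges of $M_1$ in $y+e_{t_3}$ as further paths.

We now have at most $|Z|+16\le2|Z|$ non-trivial paths outside $T$, whose ends have distinct neighbours in $T$. The paths cover equally many even and odd vertices, so exactly half of their ends are even. By Theorem~\ref{thm:ck}, we can join them cyclically by paths that partition $T$. The resulting cycle satisfies (ii), and its vertex set is a union of fibres that meets $R$ exactly in $Z$. Each of its edges outside $L$ is high, or leaves a vertex $z\in Z$ with $\deg_L(z)<2$ in direction $i(z)$ or $i'(z)$.

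It remains to choose the directions. Let $N=\lfloor qn/(8r)\rfloor$. Greedily pick disjoint sets $A_1,\dots,A_r$ of $N$ directions outside those of $R$, one set for each direction to be chosen. When $\deg_L(z)<2$, we take the two sets for $z$ among the directions of its permitted edges. For integers $1\le a\le N/2$ and $1\le a'\le N/(2r)$, form the tuple whose $l$th entry is the $(a+a'l)$th smallest element of $A_l$. Two of these $\Omega(n^2)$ tuples share at most one direction, so their sets of high edges are disjoint. For each tuple, all high edges are spare with probability $\Omega(1)$. By Chernoff's bound this happens for $\Omega(n^2)$ tuples, except with probability $e^{-\Omega(n^2)}$. As there are only $e^{O(n)}$ choices of $R,A_1,\dots,A_r$, with high probability it happens for all of them.

A forbidden vertex in $R$ is never used. A forbidden vertex outside $R$ lies in the subcubes of at most $n$ tuples, and a forbidden edge is high for at most one tuple. So some tuple gives a cycle that also satisfies (i) and (iii).
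\end{proof}

A vertex of $W$ may need all its edges, so we distribute these in advance. Let the constant $C$ of Theorem~\ref{thm:robust} be twice the constant that witnesses the sparseness of $W$ in (P1).

\begin{obs}\label{obs:forests}
Suppose that (P1) holds, and let $G$ and $k\ge1$ satisfy the hypotheses of Theorem~\ref{thm:robust}. Then there are edge-disjoint linear forests $L_1,\dots,L_k\subseteq G$ such that all their edges meet $W$, every vertex of $W$ has degree $2$ in each $L_j$, and every other vertex has degree at most $1$ in their union.
\end{obs}

\begin{proof}
Call $w\in W$ \emph{tight} if $\deg_G(w)<2k+C$. At each tight vertex, give two edges to each $L_j$. Tight vertices are at pairwise distance at least $3$, so every other vertex meets at most one of these edges.

Now let $w\in W$ not be tight. At least $2k$ of its neighbours in $G$ lie outside $W$ and are adjacent in $Q_n$ to no other vertex of $W$, because each other vertex of $W$ within distance $2$ of $w$ rules out at most two neighbours. Use edges to such neighbours to raise the degree of $w$ to $2$ in each $L_j$. A cycle in $L_j$ would lie inside $W$, and each of its edges would have a tight end. This contradicts the distance condition.
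\end{proof}

\section{Completing the prisms to $2$-factors}\label{sec:factors}

We shall use Proposition~\ref{prop:absorb} with a constant $m$ specified below. With high probability, the labels and paths are such that (P1) and the conclusion of Proposition~\ref{prop:absorb} hold, and (P2)--(P4) hold with probability at least $1/2$ over the coins. Fix such labels and paths. Only now let $G$ and $k\ge1$ be as in Theorem~\ref{thm:robust}, and fix forests $L_j$ as in Observation~\ref{obs:forests}. The coins are still random.

\begin{prop}\label{prop:factors}
There are edge-disjoint $2$-factors $F_1,\dots,F_k$ of $G$, and sets $N_j$ of $j$-fibres, called nodes, such that the following hold for each $j\le k$.
\begin{enumerate}[(F1)]
\item Every bridge edge in $F_j$ meets $W$, and no node meets $W$.
\item Every node lies within one cycle of $F_j$, and its copy of $x_0x_1$ is an edge of that cycle.
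\item Every cycle of $F_j$ contains at least $n^{22}$ nodes.
\item Every $j$-fibre is within distance $2$ of a node. Any two nodes at distance at most $5$ are joined by a path of at most $9$ thick bridge edges, all of whose fibres are nodes.
\end{enumerate}
\end{prop}

The long cycles come from the following lemma. Its first step is a depth-first search argument in the style of \cite{BKS}.

\begin{lem}\label{lem:forest}
Let $\Gamma$ be a subgraph of a hypercube with all degrees between $D/2$ and $3D$. Then $\Gamma$ has a spanning forest of maximum degree at most $14$ whose components have at least $n^{22}$ vertices each.
\end{lem}

\begin{proof}
Put $\ell=n^{22}$. We claim that every subgraph of minimum degree at least $D/4$ has a path on $\ell$ vertices. Such a subgraph has at least $2^{D/4}>\ell$ vertices. Run a depth-first search on it until exactly $\ell$ vertices have been completely explored. All their neighbours are completely explored or on the stack, and the stack is a path. If the claim fails, then fewer than $2\ell$ vertices span at least $\ell D/8>\ell\log_2(2\ell)$ edges, which is impossible.

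Take a maximal family of disjoint paths on $\ell$ vertices in $\Gamma$, and let $U$ be the set of uncovered vertices. By the claim, we can order $U$ so that each vertex has at most $D/4$ later neighbours in $U$. Each vertex of $U$ therefore has at least $D/4$ neighbours that are earlier or outside $U$. By Hall's theorem, it can choose one of them as its parent so that no vertex is chosen more than $12$ times. The paths and the edges to parents form the required forest.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:factors}]
We construct $F_j\supseteq L_j$ in round $j$. The coins of colour $j$ are revealed at the start of that round, and all choices follow a fixed deterministic rule.

Let $\Gamma_j\subseteq Q^j$ consist of the thick link edges that share no edge with $F_1,\dots,F_{j-1}$. Call a $j$-fibre \emph{good} if it satisfies (b) and (c) of (P3), and in $\Gamma_j$ it has between $0.7D$ and $1.2D$ neighbours in each of $X_j$ and $Y_j$. Otherwise call it \emph{bad}. We abandon the construction unless the set of bad fibres is sparse with a certain constant $c_0$. We first describe a round under this assumption. In Step 4 we choose $c_0$ and show that all rounds can be completed.

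\medskip\noindent\textbf{Step 1: absorbing.}
A path of $\PP_j$ is \emph{special of the first kind} if its prism meets an edge of $L_j$. Any other path with a bad end is \emph{special of the second kind}. Let $Z_j$ be the union of the prisms over special paths. This is a sparse set containing $W$. Its components in $Q_n$ have at most $m$ vertices, for a constant $m$ determined by $c_0$, $C$ and $K$. Let $L_j^*$ be the linear forest on $Z_j$ formed by $L_j$ and the strands over special paths of the second kind. Call a vertex of $Z_j$ \emph{needy} if its degree in $L_j^*$ is less than $2$. Needy vertices lie outside $W$.

We claim that a vertex $v\notin W$ is needy in at most $3\gamma n$ rounds. If it is needy on a path of the second kind, then it lies in a defect, and this happens for at most $2\gamma n$ colours. Suppose instead that its prism contains an end $u$ of an edge of $L_j$, and let $w\in W$ be an end of that edge (possibly $w=u$). The case $u=v$ occurs for at most one $j$. Otherwise $v+u$ is non-zero and supported on the cell directions of $j$. Since $v\ne w$ and $u+w$ has weight at most $1$, the vertices $v$ and $w$ differ in a cell direction of $j$, and they are at distance at most $2K+1$. There are $O(1)$ choices of $w$ and of this direction, and hence of $j$. The claim follows.

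For each component $Z$ of $Z_j$ in turn, we take an absorber containing $L_j^*[Z]$ from Proposition~\ref{prop:absorb}. A non-special path whose prism meets one of these absorbers is \emph{broken}, and the vertices of its prism are \emph{disturbed} in round $j$. We permit the spare edges at needy vertices that are not in $F_1,\dots,F_{j-1}$, and we forbid the spare edges that are. We forbid a vertex outside $Z$ if its path in $\PP_j$
\begin{itemize}
\item is special, or is already broken, or contains a bad fibre; or
\item has a vertex in its prism that was disturbed in at least $\gamma n$ earlier rounds.
\end{itemize}
Only vertices and edges within distance $m'$ of $Z$ need to be forbidden.

Let us check the hypotheses of the proposition. In each round, the disturbed vertices and the vertices of absorbers form a sparse set, with a constant that does not depend on the round. By averaging, the vertices disturbed in at least $\gamma n$ rounds also form a sparse set. So $O(1)$ vertices are forbidden. Spare edges are used only in absorbers, so $O(n)$ edges are forbidden. Next, our rule ensures that no vertex is disturbed in more than $2\gamma n$ rounds. Apart from edges of the forests $L_i$, a vertex receives spare edges only in rounds in which it is needy or disturbed. So a needy vertex has at least $qn/2-10\gamma n-1\ge qn/4$ permitted edges.

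The absorbers of round $j$ are vertex-disjoint and cover $Z_j$. All fibres on broken paths are good, and this includes the ports.

\medskip\noindent\textbf{Step 2: closing the prisms.}
The fibres outside the absorbers are partitioned into \emph{ordinary} paths. These are the paths of $\PP_j$ that are neither special nor broken, together with the remaining fibres of the broken paths, each taken as a path on its own. Every end of an ordinary path is good, and it is a defect or is disturbed.

Consider the active triples on ordinary paths whose centre and head are both good. Let $X$ and $Y$ be the sets of their centres and heads. The sets $X_j\setminus X$ and $Y_j\setminus Y$ are sparse. We regard a path with one fibre as having two ends. Every end has at least $D/2$ neighbours in $X$ in the graph $\Gamma_j$, whereas every fibre of $X$ is adjacent to at most $4\gamma n+O(1)\le D/2$ ends. By Hall's theorem, we can match the ends to distinct fibres of $X$ along $\Gamma_j$.

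Remove the fibres of $X$ from their paths, and extend each original end to its partner. The fibres outside the absorbers are now partitioned into unmatched fibres of $X$ and non-trivial directed paths whose first and last fibres are full. In each unmatched fibre, take the cycle $M_1\cup M_2$. For each path, take its strands, together with $M_1$ in its first fibre and $M_2$ in its last. This is a single cycle, because $M_1\cup M_2$ is. With the absorbers, we have a $2$-factor of $G$.

\medskip\noindent\textbf{Step 3: merging cycles.}
Let $N_j$ consist of the first fibres of these paths, the unmatched fibres of $X$, and the ports. Each cycle contains exactly one node, and it contains the copy of $M_1$ in that node. All nodes are good, $Y\subseteq N_j$, and every node outside $X\cup Y$ is a port. Hence all degrees in $\Gamma_j[N_j]$ lie between $D/2$ and $3D$.

Take a spanning forest of $\Gamma_j[N_j]$ from Lemma~\ref{lem:forest}. Assign to its edges elements of $M_1\setminus\{x_0x_1\}$, so that adjacent edges get different elements. For each forest edge $yy'$, with assigned element $xx'$, perform a \emph{switch}: delete the copies of $xx'$ in $y$ and $y'$, and add the two edges of $yy'$ at $x$ and $x'$. Each switch merges two different cycles. Let $F_j$ be the result. It satisfies (F1)--(F3).

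The $2$-factors are edge-disjoint. Indeed, $F_j\supseteq L_j$, so no edge of $F_j\setminus L_j$ meets $W$, and so none lies in any $L_i$. Each edge of $F_j\setminus L_j$ is a main edge of a path of $\PP_j$, a rung of colour $j$, or a link or spare edge that was not used before.

\medskip\noindent\textbf{Step 4: few fibres are bad.}
The graph $\Gamma_j$ is determined before the coins of colour $j$ are revealed. Condition on the earlier coins, and apply Lemma~\ref{lem:sparse} class by class as in the proof of (P3). With probability $1-O(e^{-n})$, every $j$-fibre outside a sparse set $S_j$ has the following property. Its number of $\Gamma_j$-neighbours in $X_j$ is within $D/10$ of $\theta$ times its number of $\Gamma_j$-neighbours that are centres, and similarly for $Y_j$ and heads. Thus, for some outcome of the coins, (P2)--(P4) hold and this event occurs in every round that is reached. Fix such an outcome.

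A vertex $v$ meets a link edge of $F_i\setminus L_i$ only if it is disturbed in round $i$, or its $i$-fibre is a defect or lies in $X_i\cup Y_i$. So if $v\notin W\cup W'$, then at any time at most
\[
2(2\gamma n+2\gamma n+2\theta n)+1\le6\theta n
\]
link edges at $v$ have been used. Let $y\notin S_j$ be a $j$-fibre that satisfies (a)--(c) and does not meet $W\cup W'$. At most $32\cdot6\theta n\le0.1\mu n$ of its thick link edges are missing from $\Gamma_j$. So between $0.8\mu n$ and $1.1\mu n$ of its $\Gamma_j$-neighbours are centres, and likewise for heads. It follows that $y$ is good.

The bad fibres therefore form a sparse set. The constant depends only on those in (P1)--(P3) and for $S_j$, all of which come from Lemma~\ref{lem:sparse} and involve neither $c_0$ nor $m$. We take it as $c_0$, and then all $k$ rounds are completed.

Finally, every $j$-fibre has a good neighbour in $Q^j$, and every good fibre has a neighbour in $Y\subseteq N_j$. The second part of (F4) follows from (P4), since nodes are good and $Y_j\setminus N_j$ is sparse.
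\end{proof}

\section{Joining the cycles}\label{sec:join}

We finish the proof with the bridge edges between nodes. By (F1), none of them has been used.

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Take $F_j$ and $N_j$ from Proposition~\ref{prop:factors}. Fix $j$ and a partition $N_j=A\cup A'$ with $0<|A|\le|A'|$. We claim that there are at least $|A|/(2n^{12})$ disjoint thick bridge edges between $A$ and $A'$.

Map each $j$-fibre $z$ to a nearest node $\nu(z)$. There are at least $|A|$ edges $zz'$ of $Q^j$ with $\nu(z)\in A$ and $\nu(z')\in A'$. For each of them, $\nu(z)$ and $\nu(z')$ are at distance at most $5$. So (F4) gives a thick bridge edge between $A$ and $A'$ whose end in $A$ is within distance $10$ of $z$. A given thick edge arises from at most $n^{11}$ edges $zz'$, and $Q^j$ has maximum degree less than $n$. This proves the claim.

Now let every vertex of $Q_n$ choose a pair from $[n]^2$, uniformly and independently. Consider a thick bridge edge of direction $i$ between two nodes of $N_j$. We \emph{select} it for colour $j$ if the copies of $x_0$ and $x_1$ in both nodes all choose $(j,i)$. This has probability $n^{-8}$, independently for disjoint thick edges.

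Suppose that $A$ is the set of nodes on some $t$ cycles of $F_j$, and $|A|\le|N_j|/2$. Then $|A|\ge tn^{22}$, so the probability that no thick edge leaving $A$ is selected is at most $e^{-tn^2/2}$. There are at most $2^{nt}$ such sets $A$, and $n\sum_{t\ge1}2^{nt}e^{-tn^2/2}<1$. Hence there is an outcome in which, for every $j$, the selected thick edges connect all the cycles of $F_j$.

For each $j$, choose selected thick edges that form a spanning tree on the set of cycles of $F_j$, and switch along each of them at $x_0x_1$. This is possible by (F2), because the thick edges selected for one colour are disjoint. It turns $F_j$ into a Hamilton cycle of $G$. Both ends of an edge added to $F_j$ have chosen the colour $j$, so the $k$ Hamilton cycles are edge-disjoint.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Our proof sets aside a small proportion of the edges, so it needs a linear gap between the minimum degree and the average degree. When $p=1-o(1)$ there is no such gap. In this range Theorem~\ref{thm:robust} gives $(1/2-o(1))n$ edge-disjoint Hamilton cycles, but we do not obtain the exact number.

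\begin{qn}
Is it true that, with high probability, $Q_n(p)$ has an optimal packing of Hamilton cycles for all $p\in[0,1]$ simultaneously?
\end{qn}

Theorem~\ref{thm:robust} shows that a constant minimum degree forces a supergraph of $Q_n(p)$ to be Hamiltonian. Our constant depends on the block size $K$, and so on the bounds in the nibble. It is surely far from best possible.

\begin{qn}
For fixed $p\in(0,1/2)$, what is the least $d$ such that, with high probability, every graph $G$ with $Q_n(p)\subseteq G\subseteq Q_n$ and $\delta(G)\ge d$ is Hamiltonian?
\end{qn}

It is shown in \cite{CEGKO} that the answer is $2$ when $p$ is sufficiently close to $1/2$.

\end{document}
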